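\documentclass[10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\pd}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\delta}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{On resonant neighborhoods of embedded complex tori}
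\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an $n$-dimensional complex torus embedded with a flat normal bundle that is Diophantine, but may be resonant and need not be diagonalizable. Suppose that there are fewer than $n$ independent resonances, as is the case whenever the codimension is less than $n$. We prove that in almost every formal class, all neighborhoods have a convergent normalization. No integrability is assumed, and the bound on the number of resonances is sharp. The same theorem holds for $n$ commuting vector fields or biholomorphisms at a fixed point.
\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

\begin{thm}\label{main}
Let $C$ be a complex torus of dimension $n$ and let $N$ be a flat vector bundle of rank $d$ on $C$. Assume that $N$ is Diophantine, resonances being allowed, and that it has fewer than $n$ independent resonances $($see Definition~$\ref{dioph})$. The latter always holds if $d<n$. Let $R$ be any formal normal form with normal bundle $N$.

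Then for all $g\in GL_n(\C)$ outside a set of Hausdorff dimension at most $2n^2-2$, every neighborhood of $C$ with formal normal form $gR$ is biholomorphic to one defined by a convergent normal form. In particular, the translations of $C$ extend to a local holomorphic action of $\C^n$ on the neighborhood, and $C$ is a leaf of a holomorphic foliation.
\end{thm}

Let us explain the terms. The bundle $N$ is an iterated extension of flat line bundles $L_1,\dots,L_d$. A resonance is a relation $L^Q:=\bigotimes L_l^{Q_l}\simeq\mathcal O_C$, and the Diophantine condition asks that the non-trivial $L^Q$ stay polynomially far from $\mathcal O_C$. Every neighborhood has a formal normal form. It is a tuple $R=(R_1,\dots,R_n)$ of commuting formal vector fields made of resonant terms, which one adds to the Cauchy--Riemann operators of $L_1\oplus\dots\oplus L_d$. We put $(gR)_j=\sum_i g_{ji}R_i$. This defines an action of $GL_n(\C)$ on formal classes of neighborhoods. The action preserves $C$ and the $L_l$, and it preserves $N$ when $N$ is a direct sum of line bundles, for instance when $N$ is unitary flat. Thus the theorem says that on \emph{each} orbit, almost every formal class contains only normalizable neighborhoods.

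For example, let $N$ be trivial and $d<n$. Then a normal form is any commuting family $R_j=R^h_j(v)\cdot\pd_z+R^v_j(v)\cdot\pd_v$, where $z\in C$, $v\in\C^d$, $R_j^h=O(|v|)$ and $R_j^v=O(|v|^2)$. Outside the exceptional classes, the classification of neighborhoods becomes a local problem at $0\in\C^d$: it is the classification of convergent families of this kind under the maps $(z+\phi(v),v+\psi(v))$. Here are two more consequences.

\begin{cor}\label{cor}
Let $N$ be Diophantine.
\begin{enumerate}
\item[(i)] Suppose that $n\geq2$, that $N$ is a direct sum of line bundles, and that its resonances of positive degree are the positive multiples of a single one. Then for each $R$ and almost every $g$, any two neighborhoods with formal normal form $gR$ are biholomorphic.
\item[(ii)] Suppose that $d\leq n$ and that $N$ has no resonance of positive degree. Let $N^g$ be the bundle obtained by applying $g$ to the nilpotent part of $N$. Then for almost every $g$, each neighborhood with normal bundle $N^g$ is biholomorphic to a neighborhood of the zero section of $N^g$.
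\end{enumerate}
\end{cor}

Part (i) is Grauert's formal principle. It applies to torsion line bundles, and to almost every sum of flat line bundles with trivial determinant. Part (ii) is a linearization theorem that allows Jordan blocks.

The bound on the number of resonances cannot be raised, and the exceptional set cannot be removed.

\begin{thm}\label{sharp}
Let $C$ be any complex torus of dimension $n$ and let $N$ be trivial of rank $d\geq 1$. There is a polynomial normal form $R$ with the following property. The set of $g$ for which some neighborhood with formal normal form $gR$ has no convergent normalization is dense in $GL_n(\C)$. It has Hausdorff dimension $2n^2-2$ if $d=n-1$, and it is all of $GL_n(\C)$ if $d\geq n$.
\end{thm}

Our proof also applies to the classical Poincar\'e--Dulac problem.

\begin{thm}\label{local}
Let $S_j+R_j$ $($resp. $\Delta_j\circ\exp R_j)$, $1\leq j\leq n$, be a formal Poincar\'e--Dulac normal form of $n$ commuting vector fields $($resp. biholomorphisms$)$ of $(\C^d,0)$. Here $S_j,\Delta_j$ are diagonal and the $R_j$ have nilpotent linear parts. Assume that the linear parts are Diophantine and have fewer than $n$ independent resonances. Then for $g$ outside a set of Hausdorff dimension at most $2n^2-2$, every holomorphic family that is formally conjugate to $S_j+(gR)_j$ $($resp. $\Delta_j\circ\exp(gR)_j)$ is holomorphically conjugate to a normal form $S_j+R_j'$ $($resp. $\Delta_j\circ\exp R_j')$ with $R'$ convergent.
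\end{thm}

The proof of Theorem~\ref{main} is arranged as follows. In section two we encode a neighborhood by $n$ commuting vector fields, namely its Cauchy--Riemann operators in suitable real analytic coordinates. Section three contains the formal theory and a general statement that covers Theorems~\ref{main} and~\ref{local}.

A Newton step from order $K$ to order $2K$ leads to equations $(\la_j+\ad R_j)U=F_j$, where $\la$ is a small divisor. The operators $\ad R_j$ are nilpotent, but their order of nilpotency is comparable to $K$. Inverting one of the equations can therefore cost a factor $K!$, which is the usual source of divergence in resonant problems. The main point, proved in section four, is that with $\rho<n$ independent resonances the operators $\ad R_1,\dots,\ad R_n$ jointly satisfy a polynomial equation $p=0$ of degree only $O(K^{\rho/n})$. This equation does not depend on the choice of normalizing coordinates, and the numbers $p(-\la)$ take over the role of the small divisors. For almost every $g$ the cost of the step drops to $\exp(cK^\beta)$ with $\beta<1$. This is enough for the iteration in section five to converge. Section six deduces the results stated above.

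We next compare with earlier work. The formal principle goes back to Grauert~\cite{Gra62}. For tori with non-resonant Diophantine normal bundle, linearization was proved by Arnol'd~\cite{Arn76} when $n=d=1$, by Il'yashenko--Pyartli~\cite{IP79} for products of elliptic curves, and by Gong--Stolovitch~\cite{GS25} for all tori with Hermitian flat normal bundle. The last paper is our starting point. It leaves the general classification open, and its theorem is the case $R=0$ of Theorem~\ref{main}. The convergence theorems of~\cite{Ued83,Koi20,GS22,SW25,Wu26} treat more general submanifolds, under hypotheses that make the neighborhood, or its vertical part, formally linear. Nonlinear normal forms were studied for $n=d=1$ by Loray--Thom--Touzet~\cite{LTT19} and Loray--Touzet--Voronin~\cite{LTV20}. There every formal class of finite Ueda type has an infinite-dimensional moduli space, in contrast with Corollary~\ref{cor}(i).

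For vector fields with small divisors, the convergence theorems of Brjuno~\cite{Brj71} and Stolovitch~\cite{Sto00,Sto05} require a normal form of a special integrable shape, and that of Zung~\cite{Zun02} requires analytic integrability. For a single resonant germ without such conditions one has sectorial results; see Chatal--Stolovitch~\cite{CS26}. Jordan blocks are studied in~\cite{DG02,YG08,MS22}. Theorem~\ref{local} places no condition on the shape of $R$. For $d=1$ and $\Delta_j=1$ it follows from the theorem of \'Ecalle and Liverpool~\cite{Eca75,Liv75} on commuting parabolic germs.

Several ingredients are borrowed. The Newton scheme follows~\cite{Brj71,Sto00,GS25}. The auxiliary polynomial is found by a dimension count, as in Siegel's lemma, and is an approximate analogue of the Burchnall--Chaundy relation~\cite{BC23}. The use of lowest terms of first integrals is in the spirit of Ziglin's lemma~\cite{Zig82}. The splitting of $\ad R_j$ with a square-zero remainder extends a device of~\cite{Sto00,Sto05}.

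\section{Neighborhoods and commuting vector fields}

This section translates the classification of neighborhoods into a conjugacy problem. Write $C=\C^n/\Lambda$, with coordinates $z$.

\begin{lemma}\label{flat}
A flat bundle $N$ has a real analytic trivialization $C\times\C^d$ in which its $(0,1)$ vector fields are spanned by the $\pd_{\bar v_l}$ and by
\[
S_j+J_j,\qquad S_j=\pd_{\bar z_j}+\sum_l\alpha_{jl}v_l\pd_{v_l},\qquad 1\leq j\leq n.
\]
Here the $\alpha_{jl}$ are constants, and the $J_j$ are nilpotent linear vector fields on $\C^d$ that commute with each other and with all $S_i$.
\end{lemma}

\begin{proof}
Write $N$ as the quotient of $\C^n\times\C^d$ by $(z,y)\sim(z+\gamma,\varrho(\gamma)y)$, $\gamma\in\Lambda$. For $\gamma$ in a basis of $\Lambda$, choose a logarithm of $\varrho(\gamma)$ that is a polynomial in $\varrho(\gamma)$. These logarithms commute. They extend to an $\R$-linear map $B$ on $\C^n$ with commuting values. The coordinates $v=e^{-B(z)}y$ are invariant under $\Lambda$. In them, $\pd_{\bar z_j}$ becomes $\pd_{\bar z_j}-((\pd_{\bar z_j}B)v)\cdot\pd_v$ modulo $\pd_{\bar v}$. Now take the simultaneous Jordan decomposition of the constant commuting matrices $\pd_{\bar z_j}B$.
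\end{proof}

The line bundle $L_l$ is the one defined by $(\alpha_{1l},\dots,\alpha_{nl})$. If $N$ is a direct sum of flat line bundles, we take $J=0$. If $N$ is trivial, we also take $\alpha=0$.

By a \emph{neighborhood} we mean a germ $(M,C)$ together with an identification of its normal bundle with $N$. Equivalences, formal or holomorphic, are required to induce the identity on $C$ and on $N$. This is no restriction, since the identification can be transported by any isomorphism.

Consider commuting vector fields near $C\times\{0\}$ of the form
\begin{equation}\label{Dj}
D_j=S_j+J_j+X_j^h\cdot\pd_z+X_j^v\cdot\pd_v,\qquad X_j^h=O(|v|),\quad X_j^v=O(|v|^2),
\end{equation}
with real analytic coefficients that are holomorphic in $v$. The $D_j$ and the $\pd_{\bar v_l}$ span the $(0,1)$ bundle of an integrable complex structure. This gives a neighborhood $M_D$ with normal bundle $N$. Replacing $\bar z$ by an independent variable $w$, we also view $D_j$ as a holomorphic vector field near $\{w=\bar z,\ v=0\}$ in $(\C^{2n}/\Lambda)\times\C^d$, where $\gamma\in\Lambda$ acts as the translation by $(\gamma,\bar\gamma)$.

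\begin{prop}\label{dict}
Every neighborhood is equivalent to some $M_D$. Moreover, $M_D$ and $M_{D'}$ are holomorphically $($resp. formally$)$ equivalent if and only if $D$ and $D'$ are conjugate by a holomorphic $($resp. formal in $v)$ map
\begin{equation}\label{maps}
(z,w,v)\mapsto\bigl(z+O(|v|),\ w,\ v+O(|v|^2)\bigr).
\end{equation}
\end{prop}

\begin{proof}
By~\cite{Gra58}, $M$ carries a real analytic Riemannian metric. The normal exponential map is a real analytic map $\Psi_0(z,v)$ into $M$ that induces the identity on $C$ and on $N$. Expand it in $(v,\bar v)$ in a holomorphic chart of $M$, and set $\bar v=0$, as in~\cite{Dem94}. This operation commutes with holomorphic changes of chart. We obtain a real analytic diffeomorphism onto a neighborhood of $C$ that is holomorphic in $v$ and still induces the identity on $C$ and $N$.

In these coordinates $T^{0,1}M$ contains the $\pd_{\bar v_l}$, and near $v=0$ it is complementary to the span of $\pd_z,\pd_v$. So it contains unique fields $D_j\equiv\pd_{\bar z_j}$ modulo $\pd_z,\pd_v$. The brackets $[D_i,D_j]$ and $[\pd_{\bar v_l},D_j]$ lie in both of the complementary bundles, hence vanish. We have $D_j=\pd_{\bar z_j}$ on $v=0$. The linear part of the $\pd_v$-component of $D_j$ defines the holomorphic structure of the normal bundle. This gives \eqref{Dj}.

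The identity map from $(C\times\C^d,C)$ to $M_D$ extends to a holomorphic map $\Psi_D(z,w,v)$ into $M_D$, with $d\Psi_D(D_j)=0$. Let $\bar C=\C^n/\bar\Lambda$. Then $(\Psi_D,w)$ is a biholomorphism onto the germ of $M_D\times\bar C$ along $\{(z,\bar z):z\in C\}$. It sends $\{v=0\}$ to $C\times\bar C$ and $D_j$ to $\pd_{w_j}$. It turns the maps \eqref{maps} into the maps $(x,w)\mapsto(f(x,w),w)$ such that $f(\cdot,w)$ induces the identity on $C$ and $N$. Such a map preserves all $\pd_{w_j}$ exactly when $f$ does not depend on $w$. The same argument applies to each finite order in $v$.
\end{proof}

\section{Resonances and formal normal forms}

Here we define normal forms in a setting that includes both tori and fixed points. Let $\T=\R^a/2\pi\Z^a$, $a\geq0$, with coordinates $\theta$. Let $\ft$ be the complex span of the fields $\pd_{\theta_k}$ and $v_l\pd_{v_l}$. Fix a subspace $H$ of the span of the $\pd_{\theta_k}$, and fields
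\[
S_j=\omega_j\cdot\pd_\theta+\sum_l\alpha_{jl}v_l\pd_{v_l}\in\ft,\qquad 1\leq j\leq n,
\]
such that
\begin{equation}\label{ell}
P\mapsto(\omega_1\cdot P,\dots,\omega_n\cdot P)\ \text{ is injective on }\R^a.
\end{equation}
Let $J_1,\dots,J_n$ be nilpotent linear fields on $\C^d$ that commute with each other and with all $S_i$. For neighborhoods we take $\T=C$, $\omega_j\cdot\pd_\theta=\pd_{\bar z_j}$, and $H$ spanned by the $\pd_{z_j}$. Then \eqref{ell} holds, because a real linear function that is holomorphic must vanish.

A \emph{weight} is a pair $m=(P,Q)\in\Z^a\times\Z^d$ such that $Q+e_l\in\mathbb N^d$ for some $l$. Its \emph{degree} is $|Q|=\sum Q_l$. We put $|P|=\sum|P_k|$ and $x^m=e^{iP\cdot\theta}v^Q$. For $T\in\ft$, define $\langle m,T\rangle$ by $Tx^m=\langle m,T\rangle x^m$. Then
\begin{equation}\label{bracket}
[x^mT,x^{m'}T']=x^{m+m'}\bigl(\langle m',T\rangle T'-\langle m,T'\rangle T\bigr).
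\end{equation}
Set $\la_j(m)=\langle m,S_j\rangle$ and $|\la|=\max_j|\la_j|$. By \eqref{ell}, there is $c_1\geq1$ such that all weights of positive degree satisfy
\begin{equation}\label{c1}
|P|+|Q|+1\leq c_1\bigl(|\la(m)|+|Q|\bigr).
\end{equation}

\begin{defn}\label{dioph}
A weight $m$ is \emph{resonant} if $\la(m)=0$. We call $S$, or $N$, \emph{Diophantine} if there are $c,\tau>0$ such that
\[
|\la(m)|\geq c|Q|^{-\tau}
\]
for all non-resonant weights of positive degree. Let $\Gamma\subset\Z^{a+d}$ be the group generated by the resonant weights of positive degree and by the weights $(0,e_k-e_l)$ of the terms $v_k\pd_{v_l}$ that occur in $J$. The \emph{number of independent resonances} is $\rho=\operatorname{rank}\Gamma$.
\end{defn}

Since $\la$ vanishes on $\Gamma$, \eqref{ell} shows that $\Gamma$ projects injectively to $\Z^d$. Hence $\rho\leq d$. For a torus, $\operatorname{Pic}^0(C)$ is the quotient of $\C^n$ by the lattice of vectors $\la(P,0)$, and $\min_P|\la(P,Q)|$ is the distance from $L^Q$ to $\mathcal O_C$. In the non-resonant case we thus recover the condition of~\cite{GS25}.

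For $K\geq1$, let $\fg_K$ be the space of fields $X^h+X^v\cdot\pd_v$, where $X^h=O(|v|^K)$ takes values in $H$ and $X^v=O(|v|^{K+1})$. Both are formal power series in $v$ with coefficients real analytic on $\T$. Such a field has an expansion $\sum x^mX_m$, $X_m\in\ft$, over weights of degree at least $K$. We have $[\fg_K,\fg_{K'}]\subset\fg_{K+K'}$. The group $\exp\fg_1$ consists of all formal maps $(\theta+\phi,v+\psi)$ with $\phi=O(|v|)$ valued in $H$ and $\psi=O(|v|^2)$. For neighborhoods these are the maps \eqref{maps}.

A \emph{family} is a tuple of commuting fields $D_j\in S_j+J_j+\fg_1$. A \emph{conjugacy} is an element $\exp W$ of $\exp\fg_1$; it acts by $(\exp W)^*D=e^{\ad W}D$. A family or a conjugacy is \emph{convergent} if it is holomorphic near $\T\times\{0\}$. A field or a family is \emph{normalized below degree $K$} if all its terms of degree less than $K$ are resonant. A \emph{normal form} is a family $S+R$ all of whose terms are resonant. We also refer to $R$ itself as a normal form. Note that $R_j$ includes $J_j$, and that all weights of $R$ lie in $\Gamma$.

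\begin{prop}\label{formal}
{\rm(i)} Every family is formally conjugate to a normal form.

{\rm(ii)} If $D$ and $e^{\ad W}D$ are both normalized below degree $K$, then so is $W$. In particular, a conjugacy between normal forms preserves each $S_j$.
\end{prop}

\begin{proof}
(i) Let $D$ be normalized below degree $k$. For $\la\neq0$, let $F_{j,\la}$ be the sum of the terms of $D_j$ of degree $k$ with $\la(m)=\la$. Commutativity gives
\[
(\la_i+\ad J_i)F_{j,\la}=(\la_j+\ad J_j)F_{i,\la}.
\]
Choose $i$ with $|\la_i|=|\la|$. Since $\ad J_i$ is nilpotent in degree $k$, we can put $U_\la=(\la_i+\ad J_i)^{-1}F_{i,\la}$. Then $[S_j+J_j,U_\la]=F_{j,\la}$ for all $j$. For fixed $k$ these inverses preserve the Fourier modes and are uniformly bounded, by \eqref{c1}. So $U=\sum U_\la$ belongs to $\fg_k$, and $e^{\ad U}D$ is normalized below degree $k+1$.

(ii) Suppose that $k<K$ is the least degree in which $W$ has a non-resonant part $W'\neq0$. The non-resonant part of degree $k$ of $e^{\ad W}D_j$ is $[W',S_j+J_j]$, so this bracket vanishes for all $j$. The invertibility just used gives $W'=0$, a contradiction.
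\end{proof}

If $S+R$ is a normal form and $g\in GL_n(\C)$, then $S+gR$ is a normal form with nilpotent part $gJ$ and with the same group $\Gamma$. By (ii), its formal class depends only on $g$ and on the formal class of $S+R$. The next two sections prove the following.

\begin{thm}\label{general}
Let $S$ be Diophantine and let $S+R$ be a normal form with $\rho<n$. There is a set $\cE\subset GL_n(\C)$ of Hausdorff dimension at most $2n^2-2$ such that, for $g\notin\cE$, every convergent family that is formally conjugate to $S+gR$ is carried to a normal form by a convergent conjugacy.
\end{thm}

\section{Auxiliary polynomials and small divisors}

In this section we construct $\cE$ from $R$ alone. For a coset $\mu\in\Z^{a+d}/\Gamma$, let
\[
E_{\mu,K}\subset\fg_K/\fg_{2K}
\]
be the span of the terms whose weight lies in $\mu$. The vector $\la(\mu)$ is well defined, and $E_{\mu,K}$ is finite-dimensional by \eqref{c1}. The operator $\ad S_j$ acts on $E_{\mu,K}$ as the scalar $\la_j(\mu)$, and the $\ad R_j$ act on it as commuting operators.

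\begin{prop}\label{aux}
Assume that $\rho<n$. There is a constant $c_0$, depending only on $R$ and $\Gamma$, with the following property. For all $\mu$ and $K\geq1$ there is a non-zero polynomial $p_{\mu,K}$ on $\C^n$ such that
\[
\deg p_{\mu,K}\leq c_0K^{\rho/n},\qquad p_{\mu,K}(\ad R_1,\dots,\ad R_n)=0\ \text{ on }E_{\mu,K}.
\]
\end{prop}

\begin{proof}
\emph{Step 1. Linear relations over the field of first integrals.}
Choose a real matrix $\Theta$ with $P=\Theta Q$ for all $(P,Q)\in\Gamma$. On the universal cover, put $u_l=e^{i\theta\cdot\Theta e_l}v_l$. Then $x^m=e^{i(P-\Theta Q)\cdot\theta}u^Q$. The exponential factor is the same for all $m\in\mu$. We call it $e_\mu$; it equals $1$ when $\mu=\Gamma$. In the coordinates $(\theta,u)$, the space $\ft$ is spanned by the $\pd_{\theta_k}$ and the $u_l\pd_{u_l}$.

Let $\F$ be the fraction field of $\C[[u]]$ and let $\cL=\F\otimes\ft$. This is a Lie algebra of vector fields containing the $R_j$. The order of vanishing $\ord$ extends to $\F$. We extend it to $e_\mu\cL$ by taking the least order of the coefficients in a basis of $\ft$. The order of a term $x^mT$ is then its degree. Thus $\ord R_j\geq0$, and $\ord[X,Y]\geq\ord X+\ord Y$.

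Let $T_1,\dots,T_{a+d-\rho}$ be a basis of the annihilator of $\Gamma$ in $\ft$. These fields commute with all $R_j$. After renumbering, we may assume that together with $R_1,\dots,R_q$ they form a basis of the $\F$-span of all the $T_i$ and $R_j$. Denote this basis by $(Z_i)$. Its span has codimension
\[
s=\rho-q
\]
in $\cL$. Write $R_j=\sum_if_{ji}Z_i$. The $Z_i$ commute with each other and with $R_j$, and they are independent over $\F$. Hence all $f_{ji}$ belong to the field
\[
\F_0=\{f\in\F: Z_if=0\text{ for all }i\}.
\]
Choose $b\in\C[[u]]\setminus\{0\}$ with $bf_{ji}\in\C[[u]]$ for all $i,j$, and put $\kappa=\ord b$.

\smallskip
\emph{Step 2. Counting jets of first integrals.}
Order $\Z^d$ first by degree and then lexicographically. For $f\in\C[[u]]\setminus\{0\}$, let $\val f$ be the least exponent that occurs in $f$. This extends to a valuation of $\F$, and $\ord f$ is the degree of $\val f$.

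We claim that the group $\val(\F_0^*)$ has rank at most $s$. Let $f_0,\dots,f_s\in\F_0^*$. The $df_i$ are linear forms on $\cL$ that vanish on a subspace of codimension $s$. So all minors of size $s+1$ of the matrix $(u_l\pd_{u_l}f_i/f_i)$ vanish. Modulo elements of positive valuation, the rows of this matrix are the vectors $\val f_i$. These vectors are therefore dependent, which proves the claim.

Let $V_k\subset\F_0$ be the space of all polynomials of degree at most $k$ in the $f_{ji}$, with complex coefficients. Let
\[
V_k'=\{f\in V_k:\ord f\geq K+\kappa k\}.
\]
If two elements have the same valuation, subtracting a constant multiple of one from the other raises the valuation. So $\dim V_k/V_k'$ is at most the number of values of $\val$ on $V_k\setminus V_k'$. For $f$ in this set, $b^kf$ is a power series, and
\[
\val f+k\val b\in\{0,1,\dots,K+2\kappa k-1\}^d.
\]
By the claim, these points lie in an affine subspace of dimension at most $s$. Some set of $s$ coordinates is injective on that subspace. We conclude that
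\begin{equation}\label{count}
\dim V_k/V_k'\leq(K+2\kappa k)^s.
\end{equation}

\smallskip
\emph{Step 3. The adjoint action.}
On $e_\mu\cL$ we have $\ad R_j=B_j+M_j$, where
\[
B_jY=\sum_if_{ji}[Z_i,Y],\qquad M_jY=-\sum_iY(f_{ji})Z_i.
\]
The $M_j$ are $\F$-linear. Since $f_{ji}\in\F_0$, they commute with each $\ad Z_i$, and $M_jM_{j'}=0$ for all $j,j'$. Multiplication by an element of $\F_0$ also commutes with each $\ad Z_i$. Thus the $B_j$ and $M_j$ all commute with each other, and they preserve
\[
\cL_\mu=\{Y\in e_\mu\cL:[T_i,Y]=\langle\mu,T_i\rangle Y\text{ for all }i\}.
\]
This space contains every term with weight in $\mu$. Each of $B_j,M_j$ lowers the order by at most $\kappa$.

Let $p_0$ be a polynomial of degree at most $k$ on $\C^n$. The $\ad T_i$ are scalars on $\cL_\mu$, so expanding gives
\[
p_0(B)=\sum_{\gamma\in\mathbb N^q,\,|\gamma|\leq k}b_\gamma\,(\ad R_1)^{\gamma_1}\cdots(\ad R_q)^{\gamma_q}\quad\text{on }\cL_\mu,
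\]
where $b_\gamma\in V_k$ depends linearly on $p_0$. We require that $b_\gamma\in V_k'$ for all $\gamma$. By \eqref{count}, this imposes at most $(k+1)^q(K+2\kappa k)^s$ linear conditions on at least $(k+1)^n/n!$ unknowns.

Fix $c'>n!(1+4\kappa)^s$ and take $k=\lceil c'K^{\rho/n}\rceil$, so that $k\leq2c'K$. Since $\rho<n$, we have $n-q\geq s+1$ and $(n-q)\rho/n\geq s$. Therefore
\[
(k+1)^{n-q}\geq(c')^{s+1}K^s>n!\,(K+2\kappa k)^s.
\]
So there is a solution $p_0\neq0$. For this solution, $p_0(B)$ raises the order by at least $K+\kappa k$.

Put $p_{\mu,K}=p_0^2$. As $M_jM_{j'}=0$, Taylor's formula gives
\[
p_{\mu,K}(B+M)=p_0(B)\Bigl(p_0(B)+2\sum_j(\pd_jp_0)(B)M_j\Bigr).
\]
The second factor lowers the order by at most $\kappa k$. Hence $p_{\mu,K}(\ad R)$ raises the order by at least $K$ on $\cL_\mu$, and it vanishes on $E_{\mu,K}$. We may take $c_0=4c'$.
\end{proof}

We normalize $p_{\mu,K}$ so that the moduli of its coefficients add up to $1$, and we fix $\beta$ with $\rho/n<\beta<1$.

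\begin{prop}\label{metric}
Assume in addition that $S$ is Diophantine. There is a set $\cE'$ of complex $n\times n$ matrices, of Hausdorff dimension at most $2n^2-2$, with the following property. For $h\notin\cE'$ and $b>0$ there is $c>0$ such that
\[
|p_{\mu,K}(-h\la(\mu))|\geq\exp(-cK^\beta)
\]
whenever $E_{\mu,K}\neq0$ and $0<|\la(\mu)|\leq bK$.
\end{prop}

\begin{proof}
We consider only pairs $(\mu,K)$ with $E_{\mu,K}\neq0$ and $\la=\la(\mu)\neq0$. The function $\pi(h)=p_{\mu,K}(-h\la)$ is a non-zero polynomial on $\C^{n^2}$, of degree $k=\deg p_{\mu,K}$. Let $\Sigma_{\mu,K}$ be its zero set. Put $\e_K=\exp(-K^{\beta-\rho/n})$. Let $G_K$ be the union of the Euclidean $\e_K$-neighborhoods of the sets $\Sigma_{\mu,K}$ with $|\la(\mu)|\leq K^2$. By \eqref{c1}, the number of these sets is bounded by a polynomial in $K$. Define
\[
\cE'=\bigcup_{\mu,K}\Sigma_{\mu,K}\ \cup\ \limsup_{K\to\infty}G_K.
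\]

The area of a complex hypersurface of degree $k$ in a fixed ball is $O(k)$. By Lelong's inequality, its area in a ball of radius $\e$ centered on it is at least a constant times $\e^{2n^2-2}$; see~\cite{Chi89} for both facts. Take a maximal $2\e_K$-separated subset of each hypersurface. We find that the part of $G_K$ in a fixed ball is covered by $O(K^{c''}\e_K^{2-2n^2})$ balls of radius $3\e_K$, for some $c''$. Since $\sum_KK^{c''}\e_K^\del<\infty$ for every $\del>0$, the bound on the dimension follows.

Now let $h\notin\cE'$. For all but finitely many of the pairs in the statement, we have $\dist(h,\Sigma_{\mu,K})\geq\e_K$. For the remaining pairs $\pi(h)\neq0$, so they only affect the constant $c$. Some coefficient of $p_{\mu,K}$ has modulus at least $(k+1)^{-n}$. As $h'$ ranges over the closed unit ball, $-h'\la$ covers the polydisc of radius $t=\min(1,|\la|/\sqrt n)$. By the Cauchy inequalities, some $h'$ in this ball satisfies
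\[
|\pi(h')|\geq t^k(k+1)^{-n}.
\]
Factor $\pi$ on the complex line through $h$ and $h'$. Its roots are at distance at least $\e_K$ from $h$, so
\[
|\pi(h')|\leq|\pi(h)|\bigl(1+(1+\|h\|)/\e_K\bigr)^k.
\]
The Diophantine condition gives $\log(1/t)=O(\log 2K)$. Since $k\leq c_0K^{\rho/n}$, the estimate follows.
\end{proof}

The exceptional set of Theorem~\ref{general} is $\cE=\{g\in GL_n(\C):g^{-1}\in\cE'\}$.

\section{Convergence of the normalization}

We now prove Theorem~\ref{general}. Throughout the section, $g\notin\cE$ is fixed, $h=g^{-1}$, and $J'=gJ$.

\subsection{Norms of vector fields}
Give $\ft$ the $\ell^1$ norm in the basis $\pd_{\theta_k}$, $v_l\pd_{v_l}$. For a field $X=\sum x^mX_m$ with terms of degree at least $0$, set
\[
\|X\|_{\e,r}=\sum_m|X_m|e^{\e|P|}r^{|Q|},\qquad
\Omega_{\e,r}=\{|\operatorname{Im}\theta_k|<\e,\ |v_l|<r\}.
\]
A field is convergent if and only if one of these norms, with $\e,r>0$, is finite. The norms of $S_j$ and $J_j'$ do not depend on $\e,r$. For weights of degree at least $0$ we have $|Q_l|\leq|Q|+1$. Hence
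\begin{equation}\label{pair}
|\langle m,T\rangle|\leq(|P|+|Q|+1)|T|,
\end{equation}
and the term $|P|$ can be omitted when $T$ has no $\pd_\theta$-component.

\begin{lemma}\label{flow}
Let $0<\del<\e\leq1$, and let $U\in\fg_1$ satisfy $\|U\|_{\e,r}\leq\del/17$. Then $\exp U$ maps $\Omega_{\e-\del,re^{-\del}}$ holomorphically into $\Omega_{\e,r}$. It moves each $\theta_k$ by at most $\del$, and
\[
\|e^{\ad U}X-X\|_{\e-\del,re^{-\del}}\leq17\del^{-1}\|U\|_{\e,r}\|X\|_{\e,r}.
\]
\end{lemma}

\begin{proof}
On $\Omega_{\e,r}$ we have $|U\theta_k|\leq\del/17$ and $|Uv_l|\leq r\del/17<r(1-e^{-\del})$. This gives the assertions about the flow. Next, $(t+2)e^{-\del t}\leq3/\del$ for $t\geq0$. So \eqref{bracket} and \eqref{pair} give
\[
\|[U,X]\|_{\e-\del,re^{-\del}}\leq3\del^{-1}\|U\|_{\e,r}\|X\|_{\e,r}.
\]
Apply this $k$ times with $\del/k$ in place of $\del$. The norm of $(\ad U)^kX/k!$ is then at most $(3e\|U\|_{\e,r}/\del)^k\|X\|_{\e,r}$. Sum over $k\geq1$, using $6e<17$.
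\end{proof}

\subsection{The cohomological equations}
Put $\eta=1/(4c_1)$.

\begin{prop}\label{cohom}
There is a constant $c_3>0$, independent of $D,K,\e,r$, with the following property. Let $D$ be a family that is formally conjugate to $S+gR$ and normalized below degree $K$. Suppose that $\|D_j-S_j-J_j'\|_{\e,r}\leq\eta$ for all $j$. Then there is $U\in\fg_K$ such that $e^{\ad U}D$ is normalized below degree $2K$ and
\[
\|U\|_{\e,r}\leq\exp(c_3K^\beta).
\]
\end{prop}

\begin{proof}
We omit the subscripts $\e,r$, and we represent elements of $E_{\mu,K}$ by their terms of degree in $[K,2K)$. Write $D_j=S_j+R_j'+F_j$, where $R_j'$ has degree less than $K$ and $F_j\in\fg_K$. Fix $\mu$ with $E_{\mu,K}\neq0$ and $\la=\la(\mu)\neq0$. Let $F_{j,\mu}$ be the component of $F_j$ in $E_{\mu,K}$, and let $A_j$ be the operator induced by $\ad R_j'$ on $E_{\mu,K}$.

Write $D=e^{\ad W}(S+gR)$. By Proposition~\ref{formal}(ii), the terms of $W$ of degree less than $K$ have weights in $\Gamma$. The other terms act trivially on $\fg_K/\fg_{2K}$. So $e^{\ad W}$ induces an automorphism of $E_{\mu,K}$, and this automorphism conjugates $\la_j+\ad(gR)_j$ to $\la_j+A_j$. It follows that the $A_j$ commute, that they are nilpotent, and that
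\begin{equation}\label{relation}
p_{\mu,K}(hA)=0,\qquad\text{where }(hA)_i=\sum_jh_{ij}A_j.
\end{equation}
No estimate on $W$ is needed for this.

The component of $[D_i,D_j]=0$ in $E_{\mu,K}$ reads $(\la_i+A_i)F_{j,\mu}=(\la_j+A_j)F_{i,\mu}$. Choose $i$ with $|\la_i|=|\la|$ and put $U_\mu=(\la_i+A_i)^{-1}F_{i,\mu}$. Then
\begin{equation}\label{homol}
(\la_j+A_j)U_\mu=F_{j,\mu},\qquad1\leq j\leq n.
\end{equation}
By \eqref{bracket}, \eqref{c1} and \eqref{pair}, the field $R_j'-J_j'$ contributes at most $c_1(|\la|+3K)\eta$ to the operator norm of $A_j$. The field $J_j'$ contributes at most $3K\|J_j'\|$. Thus
\[
\|A_j\|\leq|\la|/4+c_2K,\qquad c_2=1+3\max_j\|J_j'\|.
\]
If $|\la|\geq4c_2K$, then $\|A_i\|\leq|\la|/2$, and so $\|U_\mu\|\leq\|F_{i,\mu}\|$.

Suppose that $|\la|<4c_2K$. Put $p=p_{\mu,K}$, $k=\deg p$ and $y=-h\la$. The numbers $|y_i|$ and $\|(hA)_i\|$ are at most $cK$, where $c\geq1$ depends only on $h$ and $c_2$. By \eqref{homol},
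\[
((hA)_i-y_i)U_\mu=\sum_jh_{ij}F_{j,\mu}.
\]
For $|\gamma|\leq k$, the difference $(hA)^\gamma-y^\gamma$ is a telescoping sum of at most $k$ terms. Each of them is a monomial of degree less than $k$ in $hA$ and $y$, multiplied by some $(hA)_i-y_i$. Using \eqref{relation}, we obtain
\[
|p(y)|\,\|U_\mu\|=\|(p(hA)-p(y))U_\mu\|\leq k(cK)^k\|h\|\sum_j\|F_{j,\mu}\|.
\]
Here $k\leq c_0K^{\rho/n}$, and Proposition~\ref{metric} bounds $|p(y)|$ from below.

In both cases we get $\|U_\mu\|\leq\exp(c'K^\beta)\sum_j\|F_{j,\mu}\|$, with $c'$ independent of $D,\mu,K,\e,r$. The norm is additive over the cosets $\mu$. So $U=\sum_{\la(\mu)\neq0}U_\mu$ satisfies $\|U\|\leq n\eta\exp(c'K^\beta)$. Finally, \eqref{homol} gives
\[
e^{\ad U}D_j\equiv D_j-[S_j+R_j',U]\equiv D_j-\sum_{\la(\mu)\neq0}F_{j,\mu}\pmod{\fg_{2K}}.\qedhere
\]
\end{proof}

\subsection{The iteration}
Let $D^{(0)}=D$ be a convergent family that is formally conjugate to $S+gR$. Choose $\e_0\leq1$, and then $r_0$, so small that $\|D_j-S_j-J_j'\|_{\e_0,r_0}\leq\eta/2$. This is possible because these fields have only terms of positive degree. Let $c_4=1+\max_j\|S_j+J_j'\|$, and define
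\begin{gather*}
K_\nu=2^\nu,\qquad\del_\nu=2^{-\nu-2}\e_0,\qquad
t_\nu=\frac{\eta\,2^{-\nu-2}\del_\nu}{17c_4}\exp(-c_3K_\nu^\beta),\\
\e_{\nu+1}=\e_\nu-\del_\nu,\qquad r_\nu'=r_\nu t_\nu^{1/K_\nu},\qquad r_{\nu+1}=r_\nu'e^{-\del_\nu}.
\end{gather*}
Since $\beta<1$, the series $\sum K_\nu^{-1}\log(1/t_\nu)$ converges. So $\e_\nu$ and $r_\nu$ decrease to positive limits $\e_\infty$ and $r_\infty$.

Suppose that $D^{(\nu)}$ is conjugate to $D$, is normalized below degree $K_\nu$, and satisfies
\begin{equation}\label{induction}
\|D_j^{(\nu)}-S_j-J_j'\|_{\e_\nu,r_\nu}\leq\eta(1-2^{-\nu-1}).
\end{equation}
This holds for $\nu=0$. Let $U_\nu$ be given by Proposition~\ref{cohom}. Its terms have degree at least $K_\nu$, so
\[
\|U_\nu\|_{\e_\nu,r_\nu'}\leq t_\nu\|U_\nu\|_{\e_\nu,r_\nu}\leq\frac{\eta\,2^{-\nu-2}\del_\nu}{17c_4}.
\]
By Lemma~\ref{flow}, $\phi_\nu=\exp U_\nu$ maps $\Omega_{\e_{\nu+1},r_{\nu+1}}$ into $\Omega_{\e_\nu,r_\nu}$. The family $D^{(\nu+1)}=\phi_\nu^*D^{(\nu)}$ is normalized below degree $K_{\nu+1}$, and
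\[
\|D_j^{(\nu+1)}-D_j^{(\nu)}\|_{\e_{\nu+1},r_{\nu+1}}\leq\eta\,2^{-\nu-2}.
\]
This gives \eqref{induction} for $\nu+1$.

The maps $\phi_0\circ\dots\circ\phi_\nu$ are holomorphic on $\Omega_{\e_\infty,r_\infty}$, with uniformly bounded displacement. Their Taylor coefficients in $v$ stabilize, because $U_\nu\in\fg_{K_\nu}$. By Montel's theorem they converge to a holomorphic map $\Phi\in\exp\fg_1$, which is biholomorphic near $\T\times\{0\}$. The family $\Phi^*D$ agrees with $D^{(\nu)}$ below degree $K_\nu$ for every $\nu$. Hence it is a normal form, and Theorem~\ref{general} is proved. \qed

\section{Proofs of the main results}

It remains to apply Theorem~\ref{general} and to construct the divergent examples.

\subsection{Neighborhoods of tori}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{dict} and Theorem~\ref{general}, the neighborhood is equivalent to $M_D$ for a convergent normal form $D$. Recall that $\Gamma$ projects injectively to $\Z^d$. So there are constants $b_{kl}$ such that the fields
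\[
\pd_{z_k}+\sum_lb_{kl}v_l\pd_{v_l},\qquad1\leq k\leq n,
\]
annihilate $\Gamma$. They commute with each other and with the $D_j$, and they have no $\pd_w$-component. Transport them to $M_D\times\bar C$ as in the proof of Proposition~\ref{dict}. There they are tangent to the first factor and independent of $w$. We obtain commuting holomorphic vector fields on $M_D$ that extend the fields $\pd_{z_k}$ of $C$. They are pointwise independent near $C$, so they define a foliation with leaf $C$.
\end{proof}

By Proposition~\ref{formal}(ii), two convergent normal forms define equivalent neighborhoods exactly when they are related by a convergent conjugacy that preserves $S$. For trivial $N$ these are the maps $(z+\phi(v),v+\psi(v))$ mentioned in the introduction.

\begin{proof}[Proof of Corollary~\ref{cor}]
In case (ii), $\Gamma$ is generated by weights of degree $0$, so $\rho\leq d-1<n$. The only normal form with nilpotent part $gJ$ is $S+gJ$, which defines $N^g$. Apply Theorem~\ref{main} with $R=J$.

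In case (i), $\rho=1$. For $g\notin\cE$, the two neighborhoods have convergent normal forms $R'$ and $R''$. These are related by a formal conjugacy $\exp W$ with $W$ resonant. Let $m_0$ be the generating resonance. Put
\[
u=x^{m_0},\qquad\ell=\langle m_0,\cdot\rangle,\qquad\mathfrak h=H\oplus\bigoplus_l\C v_l\pd_{v_l}.
\]
Then $R_j'$, $R_j''$ and $W$ belong to $u\,\mathfrak h[[u]]$. Along the flow of $W$, the function $u$ obeys an autonomous equation. Hence, in the coordinates $(\theta,\log v)$, the map $\exp W$ is the translation by some $\phi(u)\in u\,\mathfrak h[[u]]$. Every map of this form preserves $S$. It carries $R'$ to $R''$ if and only if
\begin{equation}\label{one}
R_j'(u)+\ell(R_j'(u))\,u\frac{d\phi}{du}=R_j''\bigl(ue^{\ell(\phi(u))}\bigr),\qquad1\leq j\leq n.
\end{equation}

Suppose first that all $\ell(R_j')$ vanish. Then \eqref{one} is a system of analytic equations in $(u,\phi)$ that has a formal solution vanishing at $0$. By Artin's theorem~\cite{Art68}, it also has a convergent solution vanishing at $0$.

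Suppose next that $\ell(R_j')\neq0$ for some $j$. Then $ue^{\ell(\phi)}$ is a formal conjugacy between the non-zero holomorphic fields $\ell(R_j')u\pd_u$ and $\ell(R_j'')u\pd_u$. Such a conjugacy converges. Indeed, both fields are holomorphically conjugate to the same classical model $u^{k+1}(1+cu^k)^{-1}\pd_u$, whose formal symmetries are composed of its flow and of rotations (see~\cite[\S2]{LTT19}). Now \eqref{one} expresses $d\phi/du$ as a quotient of convergent series, so $\phi$ converges.
\end{proof}

\subsection{Divergent neighborhoods}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $q=\min(d,n)$ and define
\[
R_1=-\tfrac12v_1^3\pd_{v_1}-v_1^2\sum_{l=2}^qv_l\pd_{v_l},\qquad
R_j=v_1^2\pd_{v_j}\ \ (2\leq j\leq q),\qquad R_j=0\ \ (j>q).
\]
Away from $v_1=0$, use the local coordinates $t_1=v_1^{-2}$, $t_l=v_lv_1^{-2}$ for $2\leq l\leq q$, and $t_l=v_l$ for $l>q$. Then $R_j=\pd_{t_j}$ for $j\leq q$. So the $R_j$ commute, and $R$ is a normal form.

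Suppose that for some $P\in\Z^{2n}$, the vectors $\xi=\la(P,0)$ and $\zeta=g^{-1}\xi$ satisfy
\begin{equation}\label{bad}
\zeta_1\neq0,\qquad\zeta_j=0\ \text{ for }j>q.
\end{equation}
The function
\[
y=\Bigl(\sum_{l\leq q}\zeta_lt_l\Bigr)^{-1}=\frac{v_1^2}{\zeta_1+\zeta_2v_2+\dots+\zeta_qv_q}
\]
is holomorphic at $0$, and $R_jy=-\zeta_jy^2$ for all $j$. Euler's divergent series $\psi=\sum_{k\geq0}k!\,y^{k+1}$ satisfies $\psi-y^2\,d\psi/dy=y$. Hence $(\zeta_j+R_j)\psi=\zeta_jy$, and therefore $(\xi_j+(gR)_j)\psi=\xi_jy$.

Put $Y=e^{iP\cdot\theta}\pd_{z_1}$ and $W=\psi Y\in\fg_1$. Multiples of $Y$ by series in $v$ commute with each other. So
\[
D_j:=e^{-\ad W}(S_j+(gR)_j)=S_j+(gR)_j+\xi_jyY
\]
is a convergent family with formal normal form $gR$. Suppose that a convergent conjugacy $\Phi$ normalizes $D$. Proposition~\ref{formal}(ii) then gives
\[
(\Phi^{-1})^*S_j=e^{-\ad W}S_j=S_j+\xi_jW.
\]
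This is impossible, since $\xi\neq0$ and $W$ diverges.

The vectors $\xi$ form a lattice of rank $2n$ in $\C^n$. If $d\geq n$, then \eqref{bad} can be satisfied for every $g$. For any $d$, it can be satisfied when the first column of $g$ is a complex multiple of a lattice vector, and such $g$ are dense. If $d=n-1$ and $\xi\neq0$ is fixed, then \eqref{bad} defines a non-empty open subset of a complex hypersurface of $GL_n(\C)$. The matching upper bound on the dimension is given by Theorem~\ref{main}.
\end{proof}

\subsection{Commuting germs at a fixed point}
For vector fields, Definition~\ref{dioph} is read with $a=0$. For biholomorphisms, write $\Delta_j=\diag(e^{\alpha_{j1}},\dots,e^{\alpha_{jd}})$ using a fixed branch of the logarithm, and take
\[
a=n,\qquad H=0,\qquad S_j=2\pi\pd_{\theta_j}+\sum_l\alpha_{jl}v_l\pd_{v_l}.
\]
Then $\la_j(P,Q)=2\pi iP_j+\alpha_j\cdot Q$. Thus $Q$ gives a resonance when $e^{\alpha_j\cdot Q}=1$ for all $j$. The Diophantine condition is the usual bound $\max_j|e^{\alpha_j\cdot Q}-1|\geq c|Q|^{-\tau}$ for the remaining $Q$.

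\begin{proof}[Proof of Theorem~\ref{local}]
After a linear change of coordinates, the given formal conjugacy is tangent to the identity. For vector fields, the result is then Theorem~\ref{general}.

Let $f_1,\dots,f_n$ be the biholomorphisms. Form their suspension, that is, the germ along $\T\times\{0\}$ of the quotient of $\R^n\times\C^d$ by $(\theta+2\pi e_j,y)\sim(\theta,f_j(y))$. Let $A_j$ be the sum of $\diag(\alpha_j)$ and the matrix of the linear part of $(gR)_j$. The vertical tangent bundle along $\T$ is trivialized by $v=\exp(\sum\theta_jA_j/2\pi)y$. Apply the construction in the proof of Proposition~\ref{dict} to the exponential maps of the fibers. This extends the trivialization to real analytic coordinates $(\theta,v)$ that are holomorphic on the fibers. In these coordinates, the fields $2\pi\pd_{\theta_j}$ of the suspension form a convergent family $D$. Its time-one maps on the fiber $\theta=0$ are holomorphically conjugate to the $f_j$ by a map tangent to the identity.

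Each $R_j$ is the restriction to $\theta=0$ of a unique resonant field $\tilde R_j$. The time-one maps of the normal form $S+g\tilde R$ on this fiber are $\Delta_j\circ\exp(gR)_j$. A formal conjugacy of the time-one maps extends along the flows to a formal conjugacy between $D$ and $S+g\tilde R$. Apply Theorem~\ref{general} to $\tilde R$ and restrict to $\theta=0$.
\end{proof}

\begin{remark}
When the $R_j$ satisfy linear relations with constant coefficients, one can give an explicit condition for a single formal class. Let $V=\{b\in\C^n:\sum b_jR_j=0\}$. Suppose that $V\neq0$ and that
\[
\max_{b\in V,\ |b|=1}|b\cdot\la(m)|\geq c|Q|^{-\tau}
\]
for all non-resonant weights of positive degree. Then linear forms can serve as the $p_{\mu,K}$ in section five. So every convergent family formally conjugate to $S+R$ has a convergent normalization, whatever the value of $\rho$.
\end{remark}

\end{document}
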